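\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\slrk}{sl.rk}
\DeclareMathOperator{\ann}{ann}

\title{Sets of forms of bounded strength are almost never closed}
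\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all triples $(n,d,r)$ for which the forms of degree $d$ in $n+1$ variables with strength at most $r$ are a Zariski-closed set, over an algebraically closed field of characteristic zero. The set is known to be closed when $d\leq3$, when $r\leq1$ and when it is the whole space. We prove that there is exactly one further case, namely quintics of strength at most two. Failure of closedness was previously known for quartics in a sufficiently large number of variables.
\end{abstract}
\maketitle

\section{Introduction}

The strength of a polynomial, also called its Schmidt rank, is the main tool in Ananyan and Hochster's proof of Stillman's conjecture \cite{ah}. As with any notion of rank, one would like to know whether an upper bound on it can be expressed by polynomial equations in the coefficients.

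Let $\calS=\bigoplus_{d\geq0}\calS_d=\Bbbk[x_0,\ldots,x_n]$, where $n\geq1$ and the field $\Bbbk$ is algebraically closed of characteristic zero. Let $d\geq2$.

\begin{definition}
The \textit{strength} $\str(f)$ of $f\in\calS_d$ is the least $r$ such that
\[
f=g_1h_1+\ldots+g_rh_r
\]
with forms $g_i,h_i$ of positive degree. We write $\Sigma_r:=\{f\in\calS_d\mid\str(f)\leq r\}$. The \textit{border strength} of $f$ is the least $r$ such that $f$ lies in the Zariski closure $\overline{\Sigma_r}$.
\end{definition}

Bik, Draisma and Eggermont \cite[Example 2]{bde} asked whether $\Sigma_r$ is closed. We consider this question for each value of the parameters.

\begin{question}\label{q}
For which $n$, $d$ and $r$ is $\Sigma_r$ closed in $\calS_d$?
\end{question}

\begin{remark}\label{rmk:trivial}
Three cases are classical. First, the reducible forms are a closed set, so $\Sigma_r$ is closed for $r\leq1$. Next, $f$ has a decomposition of length $r$ with all $g_i$ linear if and only if it vanishes on a linear space of codimension at most $r$. This is a closed condition, and the least such $r$ is the \textit{slice rank} of $f$. Hence $\Sigma_r$ is closed for $d\leq3$; see \cite[Proposition 2.2]{des}. Finally, for $d\geq3$ the general slice rank is
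\[
\slrk^\circ_{d,n}=\min\left\{r\geq0\,\middle|\,r(n+1-r)\geq\binom{n-r+d}{d}\right\}\leq n
\]
by \cite[Theorem 12.8]{harris}, and $\Sigma_r=\calS_d$ for $r\geq\slrk^\circ_{d,n}$.
\end{remark}

Ballico, Bik, Oneto and Ventura \cite{notclosed} proved that $\Sigma_3$ is not closed for $d=4$ and $n\gg0$. They left open the least number of variables for which this happens, and they asked whether $\Sigma_2$ is always closed. Baily and Danelon recently answered the second question and obtained the following.

\begin{theorem}[{\cite{bd}}]
Let $d=4$ and $r\geq2$. Then $\Sigma_r$ is not closed when $n$ is sufficiently large.
\end{theorem}

Both proofs pass through polynomial rings in infinitely many variables and give no bound on $n$. In the other direction, strength is bounded by a polynomial in border strength when the degree is fixed \cite{bdlz}. The aim of this paper is to answer Question~\ref{q} completely.

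\subsection*{Geometric formulation of the problem}

A general member of a component of $\overline{\Sigma_r}$ defines a hypersurface that contains a complete intersection of $r$ hypersurfaces of lower degree. Complete intersections can degenerate to schemes $Z$ that need more equations, and the hypersurfaces through $Z$ are then candidates for points of $\overline{\Sigma_r}\setminus\Sigma_r$. The difficulty is to show that such a hypersurface has no short decomposition of any type, including types unrelated to $Z$.

For a general form, this is the theorem of \cite{generic} that strength and slice rank agree. We need a version with a base locus $Z$, and it has to hold up to $r=\slrk^\circ_{d,n}-1$, where $\Sigma_r$ may have codimension one. We obtain it by comparing the dimension bound of \cite{generic}, refined according to the position of the linear $g_i$, with the Hilbert functions of linear sections of $Z$.

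Our main results are the following.

\begin{theorem}\label{thm:main}
The set $\Sigma_r\subseteq\calS_d$ is closed if and only if one of the following holds:
\[
r\leq1,\qquad d\leq3,\qquad r\geq\slrk^\circ_{d,n},\qquad (d,r)=(5,2).
\]
\end{theorem}

\begin{corollary}
Let $n\geq3$. The forms of degree $d$ and strength at most two are a closed set exactly when $d\in\{2,3,5\}$.
\end{corollary}

\begin{corollary}
The least number of variables in which the quartics of strength at most three fail to be a closed set is six. For strength at most two it is four.
\end{corollary}

The set $\Sigma_r$ is constructible and defined over $\mathbb{Q}$, so its closedness does not depend on $\Bbbk$. From now on $\Bbbk=\CC$ and $d\geq4$.

\subsection*{Structure of the paper}

Section~\ref{sec:tangent} bounds the tangent spaces of families of decompositions, and Section~\ref{sec:num} studies this bound numerically. We treat $r=2$ in Section~\ref{sec:two} and $r\geq3$ in Section~\ref{sec:three}.

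\section{A bound on the tangent spaces}\label{sec:tangent}

We always order a decomposition $f=\sum_{i=1}^rg_ih_i$ so that the degrees $a_i$ of the $g_i$ satisfy $d/2\geq a_1\geq\ldots\geq a_r\geq1$, and we call $a=(a_1,\ldots,a_r)$ its \textit{type}. Some of the forms may be zero. We abbreviate $(g)=(g_1,\ldots,g_r)$ and $(g,h)=(g_1,h_1,\ldots,g_r,h_r)$. For $r\leq n$, put
\[
F(a):=\coeff_d\left(\frac{\prod_{i=1}^r(1-t^{a_i})}{(1-t)^{n+1}}\Bigl(1-\sum_{i=1}^rt^{d-a_i}\Bigr)\right),\qquad \nu(a):=\#\{i\mid a_i=d/2\}.
\]
If $g$ is a regular sequence and $R=\calS/(g)$, then $F(a)=\dim R_d-\sum_i\dim R_{a_i}$. By \cite[Theorem 2.6]{generic}, the forms with a decomposition of type $a$ have codimension at least $F(a)$. The next lemma is a variant of this bound for subfamilies, phrased in terms of tangent spaces as in \cite{ccg}.

\begin{lemma}\label{lem:tangent}
Let $\calG\subseteq\prod_i\calS_{a_i}$ be a smooth irreducible locally closed subvariety whose general member is a regular sequence. Let $\kappa$ be the codimension of the image of $T_g\calG$ in $\bigoplus_i(\calS/(g))_{a_i}$ for general $g\in\calG$. For $g\in\calG$ and $h\in\prod_i\calS_{d-a_i}$, put
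\[
M(g,h):=(g)_d+\Bigl\{\sum_i\dot g_ih_i\;\Big|\;\dot g\in T_g\calG\Bigr\}\subseteq(g,h)_d.
\]
\begin{itemize}
\item[(a)] We have $\codim M(g,h)\geq F(a)+\kappa$ for every $(g,h)$. If $\calG$ imposes no condition on the $g_i$ of degree $d/2$, then $\codim M(g,h)\geq F(a)+\kappa+\binom{\nu(a)}2$.
\item[(b)] Let $Y\subseteq\calS_d$ be an irreducible variety whose general member has a decomposition with $g\in\calG$. Then a general $f\in Y$ has such a decomposition with $T_fY\subseteq M(g,h)$.
\end{itemize}
\end{lemma}
\begin{proof}
The space $M(g,h)$ is the image of the differential of the map $\pi\colon\calG\times\prod_i\calS_{d-a_i}\to\calS_d$ given by $\pi(g,h)=\sum_ig_ih_i$.

(a). The rank of the differential is largest at a general point, so we may take $(g,h)$ general. Let $R=\calS/(g)$. Then $M(g,h)/(g)_d$ is the image of a subspace of codimension $\kappa$ under the map $\bigoplus_iR_{a_i}\to R_d$ defined by $h$. This gives the first bound. Since $\dim R_{d/2}\geq\dim R_1\geq\nu(a)$, the $h_i$ of degree $d/2$ are linearly independent in $R$. Their Koszul relations are $\binom{\nu(a)}2$ independent elements of the kernel, which gives the second bound.

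(b). Apply generic smoothness to a reduced irreducible component of $\pi^{-1}(Y)$ that dominates $Y$.
\end{proof}

Part (a) also holds at points where $g$ is not a regular sequence. This matters because we cannot perturb a decomposition of a given form.

We will use two standard facts about standard graded algebras; see \cite{bh}.

\begin{lemma}\label{lem:ca}
\leavevmode
\begin{itemize}
\item[(a)] Let $C$ be Cohen--Macaulay and let $K\subsetneq C$ be a homogeneous ideal generated in degrees $\leq m$ with $\dim C/K\leq\dim C-\gamma$. Then $K_m$ contains a regular sequence of length $\gamma$.
\item[(b)] Let $D$ be Gorenstein, and either of positive dimension or Artinian with socle degree $\geq d$. If $v\in D$ is nonzero and homogeneous of degree $\leq d$, then $(v)_d\neq0$.
\end{itemize}
\end{lemma}

\section{Numerical computations}\label{sec:num}

In this section $3\leq r<\slrk^\circ_{d,n}$. Write $p:=n+1-r\geq2$ and
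\[
H_s(m):=\coeff_m\left(\frac{(1+t)^s}{(1-t)^p}\right),\qquad G_s:=H_s(d)-sH_s(2)-(r-s)(p+s).
\]
So $G_s=F(2,\ldots,2,1,\ldots,1)$, with $s$ entries equal to $2$. The assumption on $r$ gives
\begin{equation}\label{eq:G0}
G_0=H_0(d)-rp>0.
\end{equation}
In particular $d\geq2r$ if $p=2$, and $r\leq4$ if $(p,d)=(3,4)$.

The first lemma is the non-strict form of \cite[Theorem 3.3]{generic}. We follow the computation given there and finish with a count of monomials.

\begin{lemma}\label{lem:quadrics}
If exactly $s$ entries of $a$ are at least $2$, then $F(a)\geq G_s$.
\end{lemma}
\begin{proof}
Suppose that $\theta:=a_1\geq3$, and let $a'$ be obtained by lowering this entry by one. It suffices to show that $F(a)\geq F(a')$. Put $m=p+s-1$ and $\sum_i\phi_it^i=\prod_{i=2}^s(1-t^{a_i})/(1-t)^m$. Let $k$ and $k'$ be the numbers of indices $i\geq2$ with $a_i=\theta$ and $a_i=\theta-1$, respectively. Expanding the definition of $F$ gives
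\[
F(a)-F(a')=\phi_{d-\theta+1}-\phi_\theta-k'-km\geq\phi_{\theta+1}-\phi_\theta-k'-km.
\]
The difference $\phi_{\theta+1}-\phi_\theta$ counts the monomials of degree $\theta+1\geq4$ in $m-1$ variables, where $s-1$ exponents are less than $a_2,\ldots,a_s$, respectively, and the other $p-1$ are unrestricted. Set one unrestricted variable equal to $1$. Among the remaining variables, $k$ may occur with exponent $2$, and the other $b:=m-2-k\geq k'$ may occur with exponent $1$. Counting monomials in at most two of them, we find
\[
\phi_{\theta+1}-\phi_\theta\geq b+kb+1+2k+4\binom k2=b+km+(k-1)^2\geq k'+km.\qedhere
\]
\end{proof}

We compare the $G_s$ by taking successive differences, as in \cite[Section 3.2]{generic}.

\begin{lemma}\label{lem:diff}
Suppose that $r\geq4$ and $(p,d)\neq(3,4)$.
\begin{itemize}
\item[(a)] We have $H_0(d-1)-r\geq\max\{H_0(2)+p-2,\,4p-4\}$.
\item[(b)] We have $G_{s+1}-G_s\geq p-1+2s$ for all $s\geq0$.
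\end{itemize}
\end{lemma}
\begin{proof}
(a). For $p=2$ we have $d-r\geq r\geq4$. In general, \eqref{eq:G0} gives
\[
H_0(d-1)-r>\left(1-\frac{p+d-1}{pd}\right)H_0(d-1),
\]
and the right hand side increases with $d$. For $p=3$ and $d=5$ it equals $8$, as required. For $p\geq4$ and $d=4$ it equals
\[
\frac{(p-1)(p+1)(p+2)}8=H_0(2)+p-3+\frac{p^3-2p^2-13p+22}8>H_0(2)+p-3.
\]
This suffices, because $H_0(2)+p-2\geq4p-4$ for $p\geq4$.

(b). Put $B_s=G_{s+1}-G_s$. From $H_{s+1}(m)=H_s(m)+H_s(m-1)$ and $H_s(1)=p+s$, we get
\[
B_s=H_s(d-1)-H_s(2)-s(p+s-1)-r+1,\qquad B_{s+1}-B_s=H_s(d-2)-2p-3s.
\]
So $B_0\geq p-1$ by (a). We have $H_0(d-2)\geq2p+2$ and $H_0(d-3)\geq3$ in each of the three possible cases: $p=2$ and $d\geq8$, $p=3$ and $d\geq5$, or $p\geq4$. Hence $H_s(d-2)\geq2p+2+3s$, and so $B_{s+1}-B_s\geq2$.
\end{proof}

For integers $j,s\geq0$ satisfying
\begin{equation}\label{eq:range}
j\leq p+3\qquad\text{and}\qquad j-p\leq s\leq j-p+r-3,
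\end{equation}
we define $\Phi_j(s):=G_s+j(r-s-p-3+j)$.

\begin{proposition}\label{prop:lower}
Suppose that \eqref{eq:range} holds and that $(p,d,r)\neq(3,4,4)$.
\begin{itemize}
\item[(a)] If $j\leq p-1$, then $\Phi_j(s)\geq\binom{j-1+d}d$, and the inequality is strict if $j<p-1$.
\item[(b)] If $j=p+i$ with $0\leq i\leq3$, then
\[
\Phi_j(s)\geq H_i(d)-iH_i(2)-(3-i)(p+i)-\delta,
\]
where $\delta=1$ if $i=0$ and $r\geq4$, and $\delta=0$ otherwise.
\end{itemize}
\end{proposition}
\begin{proof}
If $r=3$, then \eqref{eq:range} forces $j=p+s$, and (b) is an equality. So let $r\geq4$. Lemma~\ref{lem:diff}(b) gives $\Phi_j(s+1)-\Phi_j(s)\geq p-1+2s-j$. For $j=p+i$ it follows that $\Phi_j(s)\geq\Phi_j(i)-\delta$, which is (b).

For $j\leq p-1$ it follows that $\Phi_j(s)\geq\Phi_j(0)$. The function
\[
\chi(j):=G_0+j(r-p-3+j)-\binom{j-1+d}d
\]
on the integers $j\geq0$ has second difference $2-\binom{j-1+d}{d-2}<0$, so it is concave. We have $\chi(0)=G_0>0$, and $\chi(p-1)=H_0(d-1)-r-4(p-1)\geq0$ by Lemma~\ref{lem:diff}(a). This proves (a).
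\end{proof}

\section{Forms of border strength two}\label{sec:two}

Here $r=2$ and $n\geq3$. Adding variables does not change the strength of a form, since they can be set to zero in any decomposition. So it is enough to give counterexamples for $n=3$.

\subsection{The case \texorpdfstring{$d=5$}{d=5}}

\begin{theorem}\label{thm:five}
For $d=5$, the set $\Sigma_2$ is closed.
\end{theorem}
\begin{proof}
A quintic has a decomposition of type $(1,1)$ or $(2,1)$ if and only if its restriction to some hyperplane is zero or reducible. This is a closed condition, because the hyperplanes form a projective variety. It remains to treat limits of forms of type $(2,2)$.

Consider the triples $(\Lambda,\Gamma,f)$ where $\Lambda$ is a pencil of quadrics without common factor, $\Gamma$ is the cycle of $V(\Lambda)\subseteq\PP^n$ and $f\in(\Lambda)_5$. Take their closure in the product of the Grassmannian, the Chow variety of cycles of codimension $2$ and degree $4$, and $\calS_5$. The first two factors are projective, so every limit $f$ of forms of type $(2,2)$ belongs to a triple $(\Lambda,\Gamma,f)$ in this closure. The support of $\Gamma$ lies in $V(\Lambda)\cap V(f)$.

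The spaces $(\Lambda)_5$ form a vector bundle over the open set of pencils without common factor. So if $\Lambda$ is such a pencil, then $f\in(\Lambda)$ and $\str(f)\leq2$. Otherwise $\Lambda=\langle xy,xz\rangle$ for linear forms $x,y,z$, and every component of $\Gamma$ lies in a hyperplane. The ideal of such a component is generated by a linear form and a form of degree at most $4$. It contains $f$, so again $\str(f)\leq2$.
\end{proof}

\subsection{The case \texorpdfstring{$d=4$}{d=4}}

The limit below is the one used by Baily and Danelon \cite{bd}. The underlying degeneration of elliptic quartic curves appears in \cite{av}; see also \cite[Section 3]{clv}. What we add is the lower bound in four variables.

\begin{theorem}\label{thm:four}
A general quartic surface in $\PP^3$ with two singular points lies in $\overline{\Sigma_2}\setminus\Sigma_2$.
\end{theorem}
\begin{proof}
Let $Y\subseteq\calS_4$ be the closure of the set of quartics with two distinct singular points. It is irreducible of codimension $2$. A general $f\in Y$ has two nodes, and $T_fY$ consists of the quartics vanishing at both. If the nodes are $(0:0:1:0)$ and $(0:0:0:1)$, then $f\in(x_0,x_1,x_2x_3)^2$. Completing a square, we write
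\[
f=c^2+Ax_0^2+Bx_0x_1+Cx_1^2
\]
with quadrics $c,A,B,C$. Put $v=x_0^2+\eps^2C$ and $w=x_0x_1+\eps c$. Then $\eps^2(c^2+Cx_1^2)=x_1^2v+(\eps c-x_0x_1)w$. So $c^2+Cx_1^2+Av+Bw$ lies in $(v,w)$ for $\eps\neq0$, and it tends to $f$ as $\eps\to0$. Hence $Y\subseteq\overline{\Sigma_2}$.

Suppose that a general $f\in Y$ has a decomposition of length $2$, of some fixed type $a$. By Lemma~\ref{lem:tangent}(b), we can choose it with $T_fY\subseteq(g,h)_4$. Assume first that $g_1,h_1,g_2,h_2$ have no common zero in $\PP^3$. Then $D=\calS/(g,h)$ is a complete intersection with socle degree $4$ and $\dim D_2\in\{3,4,6\}$. By Lemma~\ref{lem:ca}(b), every quadric through the two nodes vanishes in $D$. So $\dim D_2\leq2$, a contradiction.

Therefore $Y$ lies in the closure $Y'$ of the set of forms $g_1h_1+g_2h_2$ of type $a$ whose four factors have a common zero. The variety $Y'$ is irreducible and consists of singular quartics. The closure of the set of all forms of type $a$ is irreducible and contains smooth quartics. It has codimension $1$, since $(g,h)_4$ has codimension $1$ for general $(g,h)$. So $\codim Y'\geq2$, and thus $Y=Y'$.

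Now take $g_1,h_1,g_2,h_2$ general among the forms vanishing at a point $P$. The curve $V(g)$ is smooth. By Bertini's theorem, $g_1h_1+g_2h_2$ is singular only at points of this curve, and hence only on $V(g,h)=\{P\}$. So a general member of $Y'$ has a single singular point, which contradicts $Y=Y'$.
\end{proof}

\subsection{The case \texorpdfstring{$d\geq6$}{d>=6}}

We use the following case of the Noether--Lefschetz theorem with base locus of Brevik and Nollet.

\begin{theorem}[{\cite[Theorem 1.1]{bn}}]\label{thm:bn}
Let $Z\subseteq\PP^3_\CC$ be a closed subscheme of dimension at most $1$ that has embedding dimension at most $2$ outside a finite set. Let $d\geq4$. Suppose that $\calI_Z(d-1)$ is globally generated and that $H^0(\calI_Z(d-2))\neq0$. Then a very general surface of degree $d$ containing $Z$ is normal, and its class group is freely generated by the hyperplane class and the supports of the curve components of $Z$.
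\end{theorem}

Let $n=3$ and $q=x_0x_3-x_1x_2$. Choose a general quadric $R$ and general cubics $E_0,E_1$, and put
\[
N=x_0E_1-x_1E_0,\qquad P_0=x_2R^2-x_0N,\qquad P_1=x_3R^2-x_1N,\qquad J=(x_0q,\,x_1q,\,Rq,\,P_0,\,P_1).
\]

\begin{theorem}\label{thm:six}
For $d\geq6$, a general element of $J_d$ lies in $\overline{\Sigma_2}\setminus\Sigma_2$.
\end{theorem}
\begin{proof}
\textit{Step 1: the limit.} Consider the cubics $v_i=x_iq+\eps x_{i+2}R+\eps^2E_i$ for $i=0,1$, and put $w=Rq+\eps N$. Then
\[
x_0v_1-x_1v_0=\eps w\qquad\text{and}\qquad Rv_i-x_iw=\eps(P_i+\eps RE_i).
\]
So each generator of $J$ is a limit of elements of $(v_0,v_1)$. Hence $J_d\subseteq\overline{\Sigma_2}$.

\textit{Step 2: the base locus.} Parametrize $V(q)$ by $(x_0,x_1,x_2,x_3)=(\lambda_0\mu_0,\lambda_0\mu_1,\lambda_1\mu_0,\lambda_1\mu_1)$. Then $P_i$ restricts to $\mu_i\psi$, where
\[
\psi=\lambda_1R^2-\lambda_0^2(\mu_0E_1-\mu_1E_0)
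\]
and the expression in parentheses is a general form of bidegree $(3,4)$. By Bertini's theorem, $C=V(\psi)$ is an integral curve of bidegree $(5,4)$, smooth away from the two points $V(x_0,x_1,R)$. It has degree $9$ and arithmetic genus $12$. By the Hilbert--Burch theorem, its ideal $I_C$ is minimally generated by $q,P_0,P_1$, which are up to sign the maximal minors of
\[
\begin{pmatrix}x_0&x_1&R^2\\x_2&x_3&N\end{pmatrix},
\]
and $(P_0,P_1):q=(R^2,N)\subseteq(x_0,x_1,R)$. So we have an exact sequence
\[
0\to\bigl(\calS/(x_0,x_1,R)\bigr)(-2)\to\calS/J\to\calS/I_C\to0.
\]
It follows that $J$ is saturated. It defines a scheme $Z$ supported on $C$ that agrees with $C$ away from the two points. Since $J$ is generated in degrees $\leq5$ and contains cubics, Theorem~\ref{thm:bn} applies.

Let $f\in J_d$ be very general and put $X=V(f)$. Away from the two points, $f$ induces a general section of the twisted conormal bundle of $C$, which is globally generated of rank $2$. So $X$ is smooth along $C$ there. On $V(q)$ we have $f=(B_0\mu_0+B_1\mu_1)\psi$ with general $B_0,B_1\in\calS_{d-5}$. So near the two points, $C$ is cut out on $X$ by $q$. Thus $C$ is a Cartier divisor. By Theorem~\ref{thm:bn}, every Weil divisor on $X$ is Cartier and is linearly equivalent to an integral combination of $C$ and the hyperplane class $H$.

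\textit{Step 3: the strength.} Suppose that a general $f\in J_d$ has strength at most $2$. By Lemma~\ref{lem:tangent}(b), a very general $f$ has a decomposition of length $2$ with $J_d\subseteq(g,h)_d$. As $f$ is irreducible, $\Gamma=V(g_1,g_2)$ is a complete intersection curve. It has no embedded points, so it is a divisor on the normal surface $X$, and it is Cartier by Step 2.

First let $d\geq11$. The ideal $(g_1,g_2)/(f)$ is locally principal on $X$, so $h_1$ and $h_2$ have no common zero on $\Gamma$. Hence $\calS/(g,h)$ is an Artinian complete intersection with socle degree $2d-4\geq d$. Lemma~\ref{lem:ca}(b) gives $J\subseteq(g,h)$. Since $\deg h_i\geq6$, we get $J\subseteq(g)$ and hence $\Gamma=C$. But $C$ is not a complete intersection.

Now let $6\leq d\leq10$. For a divisor $L$ on $X$, put $\Delta(L)=(L\cdot H)^2-dL^2$. If $\Gamma\sim mH+\beta C$, then $\Delta(\Gamma)=\beta^2\Delta(C)$. Adjunction gives $C^2=58-9d$ and $\Gamma^2=a_1a_2(a_1+a_2-d)$. Therefore
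\[
a_1(d-a_1)\,a_2(d-a_2)=\beta^2(9d^2-58d+81).
\]
For $d=6,7,8,10$, the last factor is $57$, $116$, $193$, $401$. Each of these has a prime divisor larger than $d$, while the left hand side has none. For $d=9$ the last factor is $288$, so the left hand side is twice a square. But it is a product of two numbers from $\{8,14,18,20\}$, so its squarefree part is $1$, $7$, $10$ or $70$. This is a contradiction.
\end{proof}

\section{Forms of border strength at least three}\label{sec:three}

Let $3\leq r<\slrk^\circ_{d,n}$. We keep the notation of Section~\ref{sec:num} and put
\[
\gamma:=\min\{2,p-1\},\qquad e:=\begin{cases}2&\text{if }d=4,\\3&\text{if }d\geq5.\end{cases}
\]
Note that $e\leq d-2$, and that $p\geq3$ if $d=4$. In this section, dimensions of varieties are those of their affine cones.

\subsection{The base locus}

Let $y=(y_1,y_2,y_3)$ and $z=(z_1,z_2,z_3)$ be coordinates on $\CC^6$. The entries of the cross product $q=(q_1,q_2,q_3)=y\times z$ define the Segre variety $\PP^1\times\PP^2$, parametrized by $y=\lambda_0\mu$ and $z=\lambda_1\mu$. We define a smooth irreducible surface on it as follows.
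\begin{itemize}
\item For $d=4$, add the three equations $L_0y_i+L_1z_i$, where $L_0,L_1$ are general linear forms. This gives a general divisor of bidegree $(2,1)$. The six equations are the maximal minors of a $2\times4$ matrix, so they are resolved by the Eagon--Northcott complex.
\item For $d\geq5$, add the two equations $B\cdot y$ and $B\cdot z$, where $B=(B_1,B_2,B_3)$ is a triple of general quadrics. This gives a general divisor of bidegree $(2,3)$. The five equations are the Pfaffians of a skew-symmetric $5\times5$ matrix, so they are resolved by the Buchsbaum--Eisenbud complex \cite{be}.
\end{itemize}
Take the cones in $\CC^6$ over this surface and over the Segre variety. If $p\geq3$, multiply them by $\CC^{p-3}$. If $p=2$, intersect them with a general hyperplane. We get cones $Z\subseteq\Theta$ in a vector space $U$ of dimension $p+3$, which we embed in $\CC^{n+1}$ with codimension $r-3$. Let $I\subseteq\calS$ be the ideal of $Z$. The construction and the two resolutions give the following properties.
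\begin{itemize}
\item The cones $Z$ and $\Theta$ are irreducible of dimensions $p$ and $p+1$, and both span $U$.
\item The ideal $I$ is generated by the equations above and the linear forms vanishing on $U$. In particular, it is generated in degrees $\leq e$.
\item For $d=4$, the ring $\calS/I$ is Cohen--Macaulay with Hilbert series $(1+3t)/(1-t)^p$. A general curve section of $Z$ is a rational normal quartic.
\item For $d\geq5$, the ring $\calS/I$ is Gorenstein with Hilbert function $H_3$. A general curve section of $Z$ is a canonical curve of genus $5$.
\end{itemize}
For $f\in\calS_d$, let $\partial_Uf$ be the space of derivatives $\partial_\xi f$ with $\xi\in U$.

\begin{lemma}\label{lem:Z}
\leavevmode
\begin{itemize}
\item[(a)] We have $I_d\subseteq\overline{\Sigma_r}$.
\item[(b)] For general $f\in I_d$, we have $\dim\bigl(Z\cap V(\partial_Uf)\bigr)\leq p-1-\gamma$.
\end{itemize}
\end{lemma}
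\begin{proof}
(a). Modulo the $r-3$ linear equations of $U$, every element of $I_d$ has the shape $A\cdot q+B\cdot(L_0y+L_1z)$. Here $A$ is a triple of forms of degree $d-2$, $B$ is a triple of quadrics and $L_0,L_1\in\calS_{d-3}$. Since $q\cdot y=q\cdot z=0$, this element equals
\[
\lim_{\eps\to0}\,(q+\eps B)\cdot\bigl(A+\eps^{-1}(L_0y+L_1z)\bigr),
\]
which is a limit of sums of three products.

(b). The vertex of $Z$ has dimension $\max\{p-3,0\}=p-1-\gamma$. Away from it, $Z$ is smooth, and its twisted conormal bundle in $U$ has rank $3$ and is generated by $I_d$. The zero locus of a general section is empty or has codimension $3$.
\end{proof}

For $d\geq5$, the limit in (a) comes from the classical degeneration of intersections of three quadrics in $\PP^4$ to trigonal curves. A multilinear version of the same identity is used for partition rank in \cite{bd}. The goal of this section is the following theorem.

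\begin{theorem}\label{thm:three}
A general $f\in I_d$ has strength greater than $r$.
\end{theorem}

\subsection{Two bounds for one Hilbert function}

Assume from now on that Theorem~\ref{thm:three} is false. Then a general $f\in I_d$ has strength at most $r$. After combining terms and adding terms with $h_i=0$, it has a decomposition of length $r$ in which the linear $g_i$ are linearly independent. We only consider decompositions of this kind.

Let $s$ be the number of nonlinear $g_i$. Let $W\subseteq\CC^{n+1}$ be the common kernel of the linear ones, so $\dim W=p+s$. Put
\[
U':=U\cap W,\qquad j:=\dim U',
\]
and let $T$ be the coordinate ring of $U'$. The integers $j,s$ satisfy \eqref{eq:range}. There are finitely many pairs $(a,j)$, so we may fix one that occurs for general $f$. Stratifying by $j$ and using concavity is a familiar device for linear spaces on hypersurfaces; compare \cite{dm}.

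Let $\calG$ be the set of all $g$ of type $a$ with independent linear entries and $\dim(U\cap W)=j$. The corresponding spaces $W$ form one orbit of the stabilizer of $U$ in the Grassmannian, of codimension $\kappa=j(r-s-p-3+j)$. So Lemma~\ref{lem:tangent} applies, and a general $f\in I_d$ has a decomposition with $g\in\calG$ and $I_d\subseteq M(g,h)$. For such a decomposition, define
\[
K:=I+(g)+(h_1,\ldots,h_s)+(\partial_Uf),\qquad\alpha:=\dim(\calS/K)_d.
\]

\begin{lemma}\label{lem:alpha}
We have $\alpha\geq F(a)+\kappa+\binom{\nu(a)}2\geq\Phi_j(s)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:tangent}(a) and~\ref{lem:quadrics}, it suffices to show that $K_d\subseteq M(g,h)$. This is clear for $I_d$ and $(g)_d$. It holds for $(h_1,\ldots,h_s)_d$ because $g_1,\ldots,g_s$ vary freely in $\calG$. For $\ell\in\calS_1$ and $\xi\in U$, the linear vector field $\ell\partial_\xi$ preserves $U$, so $\ell\partial_\xi g\in T_g\calG$. The Leibniz rule now gives $\ell\partial_\xi f\in M(g,h)$.
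\end{proof}

We next bound $\alpha$ from above. The ring $\calS/K$ is a quotient of $T$. The ideal $K$ is generated in degrees $\leq d-1$, and $\dim\calS/K\leq p-1-\gamma$ by Lemma~\ref{lem:Z}(b). Suppose that $\calS/K$ is a quotient of a Cohen--Macaulay quotient $C$ of $\calS$ of dimension $p-1$. By Lemma~\ref{lem:ca}(a), the space $K_{d-1}$ contains a $C$-regular sequence of length $\gamma$. If $D$ is the quotient of $C$ by this sequence, then
\begin{equation}\label{eq:gain}
\alpha\leq\dim D_d=\dim C_d-\gamma\dim C_1.
\end{equation}

\begin{proposition}\label{prop:upper}
\leavevmode
\begin{itemize}
\item[(a)] We have $\alpha\leq\binom{j-1+d}d$. If $j=p-1$, then $\alpha\leq\binom{j-1+d}d-\gamma j$.
\item[(b)] If $j=p$, then $\alpha\leq H_0(d)-H_0(d-e)-\gamma p$.
\item[(c)] If $j=p+1$, then $\alpha\leq H_1(d)-H_1(d-e)-\gamma(p+1)-1$.
\item[(d)] If $j=p+2$, then $\alpha\leq H_2(d)-H_2(d-2)-\gamma(p+2)-\eta$, where $\eta=3\binom p2+p-1$ for $d=4$ and $\eta=0$ for $d\geq5$.
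\item[(e)] If $j=p+3$ and $d=4$, then $\alpha\leq H_3(4)-3H_3(2)-(3H_0(2)+p-12)$.
\item[(f)] If $j=p+3$, $d\geq5$ and some $g_i$ of degree $b$ is not in $I$, then $\alpha\leq H_3(d)-H_3(d-b)-\gamma(H_3(2)-1)$.
\end{itemize}
\end{proposition}
\begin{proof}
(a). The first bound is $\dim T_d$. For the second, apply \eqref{eq:gain} with $C=T$.

(b). The cone $Z$ is irreducible of dimension $p$ and not linear, so it does not contain $U'$. Hence $IT$ contains a nonzero form $c$ of degree $e$. Apply \eqref{eq:gain} with $C=T/(c)$.

(c). Similarly $U'\not\subseteq\Theta$, so $IT$ contains a nonzero quadric $v$. As $Z\not\subseteq U'$, the ideal $IT$ has height at least $2$. So it contains a form $c$ of degree $e$ coprime to $v$. Take $C=T/(v,c)$.

We claim that $IT\neq(v,c)$. Otherwise, a general curve section of $Z$ in $\PP^4$ has a divisor of degree $2e$ that lies in a plane. The hyperplanes through this plane cut out a residual pencil. For $d=4$ this pencil has degree $0$. For $d\geq5$ it has degree $2$ and lies on a canonical curve. Both are impossible.

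So $IT$ contains a form of degree $\leq e<d-1$ that is nonzero in $C$, and hence in $D$. The ring $D$ is a complete intersection. If it is Artinian, then its socle degree is $e+\gamma(d-2)\geq d$. By Lemma~\ref{lem:ca}(b), the inequality \eqref{eq:gain} is strict.

(d). Here $U'$ is a hyperplane in $U$, so $C=T/IT$ is Cohen--Macaulay of dimension $p-1$. For $d\geq5$ its Hilbert series is $(1+t)^3/(1-t)^{p-1}$. For $d=4$ we have to subtract $(3t^2+t^3)/(1-t)^{p-1}$. Apply \eqref{eq:gain}.

(e) and (f). Now the linear $g_i$ vanish on $U$. By the Leibniz rule, $\partial_Uf\subseteq(g)+(h_1,\ldots,h_s)$. So $K$ is generated in degrees $\leq d-2$. For $d=4$, it therefore contains three quadrics that are a regular sequence on $\calS/I$. Hence $\alpha\leq\coeff_4\bigl((1+3t)(1-t^2)^3/(1-t)^p\bigr)$, which is (e). In (f), we have $b\geq2$, and $K_{d-2}$ contains a regular sequence of length $\gamma$ on $\calS/(I+(g_i))$. Hence
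\begin{equation}\label{eq:f}
\alpha\leq\coeff_d\left(\frac{(1+t)^3(1-t^b)(1-t^{d-2})^\gamma}{(1-t)^p}\right).
\end{equation}
This gives (f), because $2(d-2)>d$.
\end{proof}

The next lemma shows that (f) always applies when $j=p+3$ and $d\geq5$.

\begin{lemma}\label{lem:notall}
Let $d\geq5$. A general $f\in I_d$ has no decomposition with $g_1,\ldots,g_r\in I$.
\end{lemma}
\begin{proof}
Suppose that it has one, of type $a$ with $s$ nonlinear entries. The linear entries are independent and vanish on $U$, so $s\geq3$. All elements of $I$ of degree $\leq2$ vanish on $\Theta$, while $f$ does not. So $a_1\geq3$.

Take a general member of $\prod_iI_{a_i}$. Its linear entries define a space of dimension $p+s$. In this space, the base locus $\Theta$ of $I_2$ has codimension $s-1$, and the base locus $Z$ of $I_m$ for $m\geq3$ has codimension $s$. There are at most $s-1$ quadrics, so our general member is a regular sequence. We may therefore apply Lemma~\ref{lem:tangent} to $\prod_iI_{a_i}$, with
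\[
\kappa=\sum_{i=1}^rH_3(a_i)>(r-s)(p+3)+3H_3(2).
\]
Together with Lemma~\ref{lem:quadrics} and Proposition~\ref{prop:lower}(b), it gives
\[
H_3(d)=\codim I_d\geq F(a)+\kappa>\Phi_{p+3}(s)+3H_3(2)\geq H_3(d).\qedhere
\]
\end{proof}

We now show that the two bounds on $\alpha$ are incompatible. Two small triples need extra care.

\subsection{The case \texorpdfstring{$(p,d,r)\neq(3,4,4),(2,6,3)$}{of all but two triples}}\label{sec:maincase}

In this case $p=2$ implies $d\geq7$, and even $d\geq8$ when $r\geq4$. For $j\leq p-1$, Lemma~\ref{lem:alpha} and Proposition~\ref{prop:lower}(a) contradict Proposition~\ref{prop:upper}(a). For $j\geq p$, let $\Omega$ be the lower bound of Proposition~\ref{prop:lower}(b) minus the upper bound of Proposition~\ref{prop:upper}. It suffices to show that $\Omega>0$.

\textit{Let $j=p$.} Then $\Omega=H_0(d-e)-(3-\gamma)p-\delta$. For $p\geq3$ this is at least $H_0(2)-p-1>0$. For $p=2$ it equals $d-6-\delta>0$.

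\textit{Let $j=p+1$.} Then $\Omega=H_1(d-e)-H_1(2)-(2-\gamma)(p+1)+1$. For $p\geq3$ this is at least $1$. For $p=2$ it equals $2d-12>0$.

\textit{Let $j=p+2$.} Then $\Omega=H_2(d-2)-2H_2(2)+(\gamma-1)(p+2)+\eta$. For $d=4$ this equals $p^2-2p>0$. For $p=2$ it equals $4d-24>0$. For $d\geq5$ and $p\geq3$ it is at least
\[
H_2(3)-2H_2(2)+p+2=(p-2)\left(\frac{(p+2)(p+3)}6-1\right)>0.
\]

\textit{Let $j=p+3$.} For $d=4$ we have $\Omega=3H_0(2)+p-12>0$. For $d\geq5$, Lemma~\ref{lem:notall} gives a $g_i\notin I$, of degree $b\leq d/2$, and
\[
\Omega=H_3(d-b)-(3-\gamma)H_3(2)-\gamma.
\]
For $p\geq3$ this is at least $H_3(3)-H_3(2)-2>0$. For $p=2$ we have $d-b\geq4$, so it is at least $28-24-1>0$.

\subsection{The case \texorpdfstring{$(p,d,r)=(3,4,4)$}{(p,d,r)=(3,4,4)}}

By \eqref{eq:range}, we have $s\in\{j-3,j-2\}$, with $\kappa=j$ and $\kappa=0$, respectively. Moreover $\nu(a)=s$, and $G_s+\binom s2$ equals $3,4,6,9,14$ for $s=0,\ldots,4$. So Lemma~\ref{lem:alpha} and Proposition~\ref{prop:upper} give the following bounds.
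\[
\begin{array}{c|ccccc}
j&2&3&4&5&6\\\hline
\alpha\geq&3&4&6&9&14\\
\alpha\leq&1&3&7&7&3
\end{array}
\]
Hence $j=4$ and $\alpha\geq6$. By the proof of Proposition~\ref{prop:upper}(c), the ideal $IT$ contains independent quadrics $v,v',w$ with $v,v'$ coprime. Also, $KT$ contains cubics $c,c'$ such that $D=T/(v,v',c,c')$ is Artinian. If $w$ is a nonzerodivisor modulo $(v,v')$, then $\calS/K$ is a quotient of an Artinian complete intersection of degrees $2,2,2,3$, and $\alpha\leq4$. So $w$ is a zerodivisor modulo $(v,v')$.

The ring $E=D/\ann(w)$ is Gorenstein with socle degree $4$, and $\alpha\leq\dim D_4-\dim E_2=8-\dim E_2$. So $\dim E_2\leq2$. Macaulay's bound and symmetry give $\dim E_1=\dim E_3\leq2$. Thus there are independent linear forms $\ell,\ell'$ with $\ell w,\ell'w\in(v,v',c,c')$. Every nonzero linear combination of $c,c'$ is a nonzerodivisor modulo $(v,v')$, so in fact $\ell w,\ell'w\in(v,v')$.

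The ideal $(v,v'):w$ has height $2$ and contains the prime $(\ell,\ell')$, so the two are equal. The link $(v,v'):(\ell,\ell')$ is generated by $v,v'$ and one more quadric, and its quotient ring is Cohen--Macaulay with Hilbert function $3m+1$. The link contains $w$, so it equals $(v,v',w)$. Now \eqref{eq:gain} gives $\alpha\leq13-8=5$, a contradiction.

\subsection{The case \texorpdfstring{$(p,d,r)=(2,6,3)$}{(p,d,r)=(2,6,3)}}

Here $U=\CC^5$, $j=s+2$, $\kappa=0$ and $\gamma=1$. We view $Z$ as a curve on the cubic scroll $\Theta\subseteq\PP^4$. On $\Theta$ we have $f=(B\cdot\mu)(\lambda_0L_0+\lambda_1L_1)$ with general cubics $L_0,L_1$. By Bertini's theorem, $V(f)\cap\Theta$ is the union of $Z$, which has degree $8$, and an irreducible curve of degree $10$. In particular,
\begin{equation}\label{eq:nocurve}
V(f)\cap\Theta\text{ contains no curve of degree at most }3.
\end{equation}
The bounds of Lemma~\ref{lem:alpha} are as follows.
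\[
\begin{array}{c|cccccccccc}
a&111&211&311&221&321&331&222&322&332&333\\\hline
\alpha\geq&1&2&3&4&5&6&8&10&12&15
\end{array}
\]

\textit{Let $s=0$.} By \eqref{eq:nocurve}, some $q_i$ is nonzero in $T$. Then \eqref{eq:gain} with $C=T/(q_i)$ gives $\alpha=0$, a contradiction.

\textit{Let $s=1$.} Proposition~\ref{prop:upper}(c) gives $\alpha\leq2$. So $a=(2,1,1)$ and $\alpha=2$. By \eqref{eq:nocurve}, the forms $g_1,q_1,q_2,q_3$ are not all multiples of one quadric in $T$. So $KT$ contains two independent quadrics. If they are coprime, then \eqref{eq:gain} gives $\alpha\leq4-3=1$. Otherwise they are $m\ell$ and $m\ell'$ for linear forms $m,\ell,\ell'$. Put $R=\calS/K$. The ring $R/(\ell,\ell')$ vanishes in degree $5$, because it is an Artinian quotient of a polynomial ring in one variable by forms of degree $\leq5$. So $(mR)_6=0$. The ring $R/(m)$ is a quotient of a polynomial ring in two variables by a cubic and a quintic that are coprime. So $\alpha=\dim(R/(m))_6\leq1$. In both cases we have a contradiction.

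\textit{Let $s=2$.} Proposition~\ref{prop:upper}(d) gives $\alpha\leq4$. So $a=(2,2,1)$, and \eqref{eq:gain} is an equality for $C=T/IT$. The ring $D$ is Gorenstein with socle degree $7$, so $g_1,g_2\in IT$ by Lemma~\ref{lem:ca}(b). Then $f$ vanishes on the hyperplane section $\Theta\cap U'$, which contradicts \eqref{eq:nocurve}.

\textit{Let $s=3$.} If some quadric $g_i$ is not in $I$, then $d-b=4$ and the last step of Section~\ref{sec:maincase} applies. So all quadrics $g_i$ lie in $I$. By Lemma~\ref{lem:notall}, we may assume that $g_1$ is a cubic outside $I$. The ring $\calS/(I+(g_1))$ has dimension $24$ in degree $6$. Its quotient $D$ by a regular element of $K_4$ is Gorenstein with socle degree $8$, and $\dim D_6=12$, as in \eqref{eq:f}. If $g_2$ or $g_3$ is nonzero in $D$, then $a_2=3$ and $\alpha\leq11$ by Lemma~\ref{lem:ca}(b). This contradicts the table.

So, after subtracting multiples of $g_1$, we have $g_2,g_3\in I$. Thus a general $f\in I_6$ has a decomposition with $g\in\calS_3\times I_{a_2}\times I_{a_3}$. A general member of this space is a regular sequence, and Lemma~\ref{lem:tangent} applies to it with $\kappa\geq2H_3(2)=24$. It yields a decomposition in this family for which $\calS/(I+(g))$ has dimension at least $G_3+24=32$ in degree $6$. But $g_1\notin I$ by Lemma~\ref{lem:notall}, so this dimension is $24$.

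This last contradiction completes the proof of Theorem~\ref{thm:three}.\qed

\subsection{The conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the four listed cases, $\Sigma_r$ is closed by Remark~\ref{rmk:trivial} and Theorem~\ref{thm:five}. Suppose that $d\geq4$, $2\leq r<\slrk^\circ_{d,n}$ and $(d,r)\neq(5,2)$. If $r=2$, then $n\geq3$, and Theorem~\ref{thm:four} or Theorem~\ref{thm:six} gives a form in $\overline{\Sigma_2}\setminus\Sigma_2$. If $r\geq3$, then a general element of $I_d$ lies in $\overline{\Sigma_r}\setminus\Sigma_r$ by Lemma~\ref{lem:Z}(a) and Theorem~\ref{thm:three}.
\end{proof}

Both corollaries follow from the formula in Remark~\ref{rmk:trivial}: for $d\geq4$ we have $\slrk^\circ_{d,n}>2$ exactly when $n\geq3$, and $\slrk^\circ_{4,n}>3$ exactly when $n\geq5$.

\end{document}
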